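\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\rmn}{\mathrm{N}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Reg}{\mathrm{Reg}}

\title[A short construction of Stark units]{A short construction of Stark units\\ over complex cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's theorem that cyclotomic extensions of complex cubic fields satisfy the integral rank-$1$ abelian Stark conjecture. The Stark unit is a single auxiliary unit raised to the full Stickelberger element, which makes the abelian condition formal and removes the need for descent or case distinctions. With the same auxiliary unit, we then prove the rank-$2$ Rubin--Stark conjecture in Zhang's setting over $\Z$, without inverting $2$ or $3$.
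\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stark's conjectures express the leading term of an Artin $L$-function at $s=0$ through logarithms of units. Their sharpest form \cite{stark}, \cite[Chapter~IV]{tate} concerns first derivatives of abelian $L$-functions.

Take a finite abelian extension $K/k$ with group $G$, and write $W_K$ for the order of the group $\mu(K)$ of roots of unity in $K$. Fix a finite set $S$ of places of $k$, with $|S|\geq 3$, that contains the archimedean and the ramified places. Fix also an archimedean place $w$ of $K$ whose restriction $v$ to $k$ splits completely in $K$. Absolute values at complex places are normalized by $|z|_\C:=z\bar z$. For $x\in K^\times$ and a character $\chi$ of $G$, put
\[
  \calr_w(x,\chi):=\sum_{\sigma\in G}\chi(\sigma)\log|\sigma x|_w .
\]
The \emph{integral rank-$1$ abelian Stark conjecture} for $(K/k,S)$ at $w$ asks for a unit $\epsilon\in\calo_K^\times$ with three properties:
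\begin{enumerate}[(1)]
  \item $\calr_w(\epsilon,\chi)=-W_K\,L_S'(0,\chi)$ for all $\chi$;
  \item $\epsilon$ has absolute value $1$ at the places that do not divide $v$;
  \item the $W_K$-th roots of $\epsilon$ lie in the maximal abelian extension $k^\ab$.
\end{enumerate}

Stark \cite{stark} settled the cases where $k$ is $\Q$ or imaginary quadratic. For complex cubic $k$, Dasgupta \cite{dasgupta} gave numerical evidence, and Bergeron--Charollois--Garc\'ia \cite{bcg} proposed an analytic formula for the units. Recently Zhang \cite{zhang} proved the conjecture, for the sets $S$ described below, when $K/k$ is \emph{cyclotomic}, that is, contained in $k\Q^\ab$. Our main purpose is to give a simpler proof of that theorem.

\subsection{The Stark conjectures over complex cubic fields}

\begin{maintheorem}[{Zhang \cite[Theorem~1]{zhang}}]\label{thm:one}
Suppose that
\begin{itemize}
  \item $K$ is a finite cyclotomic extension of a complex cubic field $k$;
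  \item the finite set $S$ includes all places of $k$ that divide $\infty$ or a rational prime ramified in $K$; and
  \item the place $w$ of $K$ extends the complex place of $k$.
\end{itemize}
Then some $\epsilon\in\calo_K^\times$ satisfies \textup{(1)}, \textup{(2)}, and \textup{(3)}.
\end{maintheorem}

Our construction also applies in rank $2$. Write $L^+$ for the maximal real subfield of $L:=K\cap\Q^\ab$, and put $K^+:=kL^+$.

\begin{maintheorem}\label{thm:two}
With $K/k$ and $S$ as in Theorem~\ref{thm:one}, suppose that
\begin{itemize}
  \item $S$ includes all places over at least two rational primes; and
  \item a real place $w_\R$ and a complex place $w_\C$ of $K^+$ agree on $L^+$.
\end{itemize}
Then:
\begin{enumerate}[(i)]
  \item There exist $u_\R\in\calo_{L^+}^\times$ and $u_\C\in\calo_{K^+}^\times$ with $\rmn_{K^+/L^+}(u_\C)=1$ and
  \[
    W_K\,L_S''(0,\chi)=\calr_{w_\R}(u_\R,\chi)\,\calr_{w_\C}(u_\C,\chi)
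  \]
  for all characters $\chi$ of $\Gal(K^+/k)$, the sums running over that group.
  \item The pair $(K^+/k,S)$ satisfies the rank-$2$ Rubin--Stark conjecture over $\Z$.
\end{enumerate}
\end{maintheorem}

This contains \cite[Theorem~2]{zhang}, which gives (i), and gives (ii) over $\Z[1/6]$. Integrality over $\Z$ is obtained there only for odd $[K^+:k]$, under a further hypothesis at $3$. We also recover the relative rank-$1$ result \cite[Theorem~3(i)]{zhang} in Proposition~\ref{prop:relative}. We do not treat the results of \cite{zhang} on relative conjectures in higher rank, elliptic gamma values, or Iwasawa theory.

\subsection{Proof overview and organization}

Let $F$ be the quadratic resolvent of $k$, and let $\rho$ be the two-dimensional Artin representation attached to $k$. We keep three ideas from \cite{zhang}:
\begin{itemize}
  \item $L(s,\chi)$ is a Dirichlet $L$-function times an $L$-function over $F$;
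  \item the first factor should enter as a Stickelberger exponent $W_K\theta$;
  \item if $\alpha\in F^\ab$ is Stark's root of an elliptic unit and $\tau$ fixes the roots of unity, then $\alpha/\tau(\alpha)$ lies in the field of the elliptic unit.
\end{itemize}

Here $\tau$ restricts to a $3$-cycle in $S_3$, so there are two choices. With the one made in \cite[Proposition~3.4]{zhang}, the quotient has twice the desired regulator at odd characters. Zhang therefore assumes $F\subset K$, writes $W_K\theta=(1-c)a$ with $c$ a complex conjugation, and raises the quotient only to the power $a$. He must then determine the action of $c$ on his units, using Kronecker's theorem and a positivity argument, and prove (3) by computing with lifts of automorphisms. Tate's descent theorem removes the assumption $F\subset K$, and a separate lemma treats fields with one ramified prime.

We use the other $3$-cycle. The norm $u$ of the quotient to $K$ then satisfies
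\[
  \calr_w(u,\chi)=-L'(0,\rho\otimes\chi)
\]
for \emph{every} $\chi$, with suitable Euler factors omitted and with no numerical factor (Proposition~\ref{prop:u}). This is a unit of the kind that Stark and Chinburg \cite{chinburg} predict for odd two-dimensional representations. It allows us to use the whole exponent $W_K\theta$. Now \emph{any} unit raised to $W_K\theta$ satisfies (2) and (3), for the same reason that principal ideals satisfy the Brumer--Stark conjecture \cite[Chapter~IV, \S6]{tate}. So the splitting of $W_K\theta$, the study of $c$, the descent, and the separate lemma all disappear.

Section~\ref{sec:artin} fixes notation and recalls Stark's theorem, which is the only deep input both here and in Zhang's proof. Section~\ref{sec:one} proves Theorem~\ref{thm:one}. Section~\ref{sec:two}, which is not needed for Theorem~\ref{thm:one}, proves Theorem~\ref{thm:two}. There the denominator $2$ is removed by a symmetry coming from condition (3) over $\Q$, and the denominator $3$ by going up one layer in the cyclotomic $\Z_3$-tower.

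\section{Artin \texorpdfstring{$L$}{L}-functions for complex cubic fields}\label{sec:artin}

For $a=\sum n_g g$ in an integral group ring, we write $x^a:=\prod g(x)^{n_g}$. Thus $(x^a)^{a'}=x^{a'a}$, and
\begin{equation}\label{eq:linear}
  \calr_w(x^a,\chi)=\chi^{-1}(a)\,\calr_w(x,\chi)\qquad(a\in\Z[G]).
\end{equation}

\subsection{The field extensions}\label{subsec:fields}

Take $K/k$, $S$, and $w$ as in Theorem~\ref{thm:one}. Embed $\overline\Q$ in $\C$ so that $|x|_w=|x|_\C$ on $K$. Complex conjugation, denoted by $j$, then does not fix $k$. Since $k\cap\Q^\ab=\Q$, Galois theory gives $K=kL$ and $G\cong\Gal(L/\Q)$.

Let $E$ be the Galois closure of $k$. Its group is $S_3$, in which $j$ is a transposition, so $F:=E^{A_3}$ is imaginary quadratic. The Galois closure of $K$ is $M:=EL=KF$.

The group $\Gal(M/\Q)$ embeds in $S_3\times\Gal(L/\Q)$ and surjects onto $S_3$. Hence $A:=\Gal(M/E)$ is central, and the commutator subgroup is $A_3\times\{1\}$. As $\tau$ runs over this subgroup, $j\tau$ restricts to each transposition once. So there is a unique $\tau$ in the commutator subgroup such that
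\begin{equation}\label{eq:tau}
  j\tau\ \text{ fixes }\ k .
\end{equation}
It has order $3$, and it fixes $M\cap\Q^\ab$, which contains $L$ and $\mu(M)$. Taking preimages of subgroups of $S_3$ gives
\begin{equation}\label{eq:groups}
  \Gal(M/F)=A\times\langle\tau\rangle,\qquad \Gal(M/k)=A\sqcup Aj\tau .
\end{equation}
In particular, $M/F$ is abelian.

Let $\Sigma$ consist of those places of $\Q$ all of whose extensions to $k$ lie in $S$, and let $\Sigma_F$ be the set of places of $F$ above $\Sigma$. The fields $K$ and $M$ are ramified at the same rational primes. So $M$ is unramified outside $\Sigma$, and $\Sigma$ contains at least one prime.

\subsection{A decomposition of Artin \texorpdfstring{$L$}{L}-functions}\label{subsec:decomp}

Let $\rho$ be the two-dimensional irreducible representation of $S_3$. A character $\chi$ of $G$ corresponds to a character $\chi_\Q$ of $\Gal(L/\Q)$, which we inflate to $\Gal(M/\Q)$. For a primitive cube root of unity $\omega$, define a character of $\Gal(M/F)$ by $\psi_\omega(a\tau^i):=\chi_\Q(a)\omega^i$ for $a\in A$.

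We have $\Ind_k^\Q 1=1\oplus\rho$, and $\rho$ is induced by either nontrivial character of $A_3$. Twisting by $\chi_\Q$ and using Artin formalism, we get
\begin{align}
  L_S(s,\chi)&=L_\Sigma(s,\chi_\Q)\,L_\Sigma(s,\rho\otimes\chi_\Q)
  \prod_{\mathfrak p}\bigl(1-\chi(\Frob_{\mathfrak p})\rmn\mathfrak p^{-s}\bigr),\label{eq:factor}\\
  L_\Sigma(s,\rho\otimes\chi_\Q)&=L_{\Sigma_F}(s,\psi_\omega)
  \qquad\text{for both choices of }\omega.\label{eq:both}
\end{align}
Here $\mathfrak p$ runs over the primes in $S$ that are not above $\Sigma$. The function \eqref{eq:both} vanishes at $s=0$, because $\psi_\omega\neq1$ and $F$ has a complex place \cite[Chapter~I, Proposition~3.4]{tate}. We put
\[
  D(\chi):=L_\Sigma'(0,\rho\otimes\chi_\Q),\qquad
  P:=\prod_{\mathfrak p}(1-\Frob_{\mathfrak p}^{-1})\in\Z[G].
\]
At $s=0$, the product in \eqref{eq:factor} equals $\chi^{-1}(P)$.

\subsection{The classical Stark theorems}

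\begin{theorem}[{Stark \cite{stark}; see \cite[Chapter~IV, \S\S2--3]{tate}}]\label{thm:stark}
Let $k_1$ be $\Q$ or an imaginary quadratic field, and let $K_1/k_1$ be a finite abelian extension in which the archimedean place splits completely. Let $S_1$ be a finite set of places of $k_1$ containing that place, the ramified primes, and at least one prime. For each archimedean place of $K_1$, some $S_1$-unit $\eta\in K_1^\times$ satisfies \textup{(1)} and \textup{(3)} for $(K_1/k_1,S_1)$ and generates a $\Gal(K_1/k_1)$-stable fractional ideal. If $S_1$ contains two primes, then $\eta$ can be taken to be a unit.
\end{theorem}

\section{The integral rank-\texorpdfstring{$1$}{1} Stark conjecture}\label{sec:one}

\subsection{A unit for the two-dimensional factor}\label{subsec:unit}

Let $\eta\in M^\times$ be given by Theorem~\ref{thm:stark} for $(M/F,\Sigma_F)$ and the inclusion $M\subset\C$. Put $m:=W_M$, and choose $\alpha\in F^\ab$ with $\alpha^m=\eta$. The next lemma is standard \cite[Chapter~IV, \S1]{tate}.

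\begin{lemma}\label{lem:kummer}
If $g\in\Gal(F^\ab/F)$ acts on $\mu(M)$ as the $n$-th power, then $\alpha^{g-n}\in M$.
\end{lemma}

\begin{proof}
Any $h\in\Gal(F^\ab/M)$ multiplies $\alpha$ by some $\zeta\in\mu(M)$. As $h$ commutes with $g$, it multiplies both $g(\alpha)$ and $\alpha^n$ by $\zeta^n$.
\end{proof}

Lift $\tau$ to $\tilde\tau\in\Gal(F^\ab/F)$. By the lemma, $b:=\alpha/\tilde\tau(\alpha)$ lies in $M$. It is a unit, since $b^m=\eta/\tau(\eta)$ and $\tau$ preserves the ideal $(\eta)$.

\begin{proposition}\label{prop:u}
The unit $u:=\rmn_{M/K}(b)$ satisfies $\calr_w(u,\chi)=-D(\chi)$ for every character $\chi$ of $G$.
\end{proposition}

\begin{proof}
For $x\in M^\times$, put $\ell(x):=\sum_{a\in A}\chi_\Q(a)\log|ax|_\C$. Since $A$ is central, $\ell(jx)=\ell(x)$. The second decomposition in \eqref{eq:groups} therefore gives
\begin{equation}\label{eq:norm}
  \calr_w(\rmn_{M/K}x,\chi)=\sum_{g\in\Gal(M/k)}\chi_\Q(g)\log|gx|_\C
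  =\ell(x)+\chi_\Q(j)\,\ell(\tau x).
\end{equation}
Put $z_i:=\ell(\tau^i\eta)/m$. By \eqref{eq:both} and the first decomposition in \eqref{eq:groups}, property (1) of $\eta$ at the character $\psi_\omega$ reads
\[
  -D(\chi)=z_0+\omega z_1+\omega^2z_2 .
\]
This holds for both primitive cube roots of unity, so
\begin{equation}\label{eq:z}
  z_1=z_2,\qquad z_0-z_1=-D(\chi).
\end{equation}
From $b^m=\eta/\tau(\eta)$ we get $\ell(\tau^ib)=z_i-z_{i+1}$. Thus $\ell(b)=-D(\chi)$ and $\ell(\tau b)=0$. Now take $x=b$ in \eqref{eq:norm}.
\end{proof}

\subsection{Stickelberger elements}

Choose an integer $f>1$ with $L\subset\Q(\mu_f)$ whose prime factors are exactly the primes in $\Sigma$. For $n$ prime to $f$, let $\sigma_n\in G\cong\Gal(L/\Q)$ be induced by the $n$-th power map on $\mu_f$. With braces denoting fractional parts, put
\[
  \theta:=\sum_{a\in(\Z/f\Z)^\times}\Bigl(\frac12-\Bigl\{\frac af\Bigr\}\Bigr)\sigma_a^{-1}\in\Q[G].
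\]
The Hurwitz zeta function has $\zeta(0,x)=\frac12-x$, and the coefficients above are odd in $a$. Hence
\begin{equation}\label{eq:theta}
  \chi^{-1}(\theta)=L_\Sigma(0,\chi_\Q),\qquad (1+\sigma_{-1})\theta=0 .
\end{equation}
The following is classical \cite[Chapter~IV, \S\S1 and~6]{tate}. We include the proof.

\begin{lemma}\label{lem:stick}
We have $W_K\theta\in\Z[G]$. For every $x\in K^\times$, the $W_K$-th roots of $x^{W_K\theta}$ lie in $k^\ab$.
\end{lemma}

\begin{proof}
For $n$ prime to $2f$,
\[
  (\sigma_n-n)\theta=\sum_a\Bigl(\frac{1-n}2+n\Bigl\{\frac af\Bigr\}-\Bigl\{\frac{na}f\Bigr\}\Bigr)\sigma_a^{-1}\in\Z[G].
\]
Let $d$ be the least common denominator of $\theta$, a divisor of $2f$. If $\sigma_n=1$, the display gives $n\equiv1\pmod d$. So $\Gal(\Q(\mu_{2f})/L)$ fixes $\mu_d$, and $d$ divides $W_K$.

Now let $y^{W_K}=x^{W_K\theta}$. Each $g\in\Gal(\overline\Q/k)$ acts on $\mu_{2f}$ as the $n_g$-th power for some integer $n_g$. Then $(g-n_g)\theta\in\Z[G]$, and $g-n_g$ kills $\mu(K)=\mu(L)\subset\mu_{2f}$. For $h\in\Gal(\overline\Q/k)$, the elements $y^{h-n_h}$ and $x^{(h-n_h)\theta}$ have the same $W_K$-th power, so their ratio lies in $\mu(K)$. Applying $g-n_g$ gives
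\[
  y^{(g-n_g)(h-n_h)}=x^{(g-n_g)(h-n_h)\theta}.
\]
The right side is symmetric in $g$ and $h$, since $G$ is abelian. Therefore $y^{gh-hg}=1$ for all $g$ and $h$. So every commutator fixes $y$, and $y\in k^\ab$.
\end{proof}

\subsection{Construction of a Stark unit}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put
\[
  \epsilon:=(u^P)^{W_K\theta}\in\calo_K^\times .
\]
By \eqref{eq:linear}, \eqref{eq:theta}, Proposition~\ref{prop:u}, and \eqref{eq:factor},
\[
  \calr_w(\epsilon,\chi)=-W_K\,\chi^{-1}(P)\,L_\Sigma(0,\chi_\Q)\,D(\chi)=-W_K\,L_S'(0,\chi),
\]
which is (1). If an embedding $\iota\colon K\to\C$ is real on $k$, then $\bar\iota=\iota\circ\sigma_{-1}$, as one checks on $k$ and on $L$. So $|\iota\epsilon|_\C=\iota(\epsilon^{1+\sigma_{-1}})=1$ by \eqref{eq:theta}, which is (2). Finally, (3) is Lemma~\ref{lem:stick} with $x=u^P$.
\end{proof}

\subsection{Cubic extensions of other base fields}

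The same argument gives the relative theorem.

\begin{proposition}[{Zhang \cite[Theorem~3(i)]{zhang}}]\label{prop:relative}
Suppose that
\begin{itemize}
  \item $k/k_0$ is a non-Galois cubic extension with quadratic resolvent $F$;
  \item $K/k$ is a finite subextension of $k\cdot k_0^\ab$;
  \item the finite set $\Sigma$ of places of $k_0$ includes the archimedean places, the primes ramified in $K$, and at least two primes; and
  \item the archimedean place $v$ of $k$ splits completely in $K$.
\end{itemize}
Write $\Sigma_k$ and $\Sigma_F$ for the places above $\Sigma$, and put $v_0:=v|_{k_0}$. Then the integral rank-$1$ conjecture for $(KF/F,\Sigma_F)$ at a place above $v_0$ implies the one for $(K/k,\Sigma_k)$ at $v$.
\end{proposition}

\begin{proof}
Write $K=kL$ with $L/k_0$ abelian. All vanishing statements below come from \cite[Chapter~I, Proposition~3.4]{tate}. If $v$ is real or $v_0$ is complex, then $v_0$ splits completely in $L$. At least two archimedean places of $k$ then split completely in $K$, so all $L_{\Sigma_k}'(0,\chi)$ vanish and $\epsilon=1$ works.

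Otherwise, an embedding inducing $v$ is real on $k_0$ but not on $k$, and $F$ has one place above $v_0$. Sections~\ref{subsec:fields}, \ref{subsec:decomp}, and \ref{subsec:unit} apply with $k_0$ in place of $\Q$, with $\eta$ supplied by the hypothesis. Define $\theta$ by the first equation in \eqref{eq:theta}. The second equation holds with $j|_L$ in place of $\sigma_{-1}$. Also $a\theta\in\Z[G]$ whenever $a\in\Z[G]$ kills $\mu(K)$. For totally real $k_0$ this is the integrality theorem of Cassou-Nogu\`es \cite{cn} and Deligne--Ribet \cite{dr}, and otherwise $\theta=0$.

We used nothing else about $\theta$. Hence $\epsilon:=u^{W_K\theta}$ satisfies (1) and (3), and it satisfies (2) above $v_0$. At places not above $v_0$, all conjugates of $\eta$ over $k_0$ have absolute value $1$, and hence so does $\epsilon$.
\end{proof}

\section{The integral rank-\texorpdfstring{$2$}{2} Stark conjecture}\label{sec:two}

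We now prove Theorem~\ref{thm:two}. We will prove part (i) with any even integer $W$ in place of $W_K$, so we may assume that $K=K^+$ and $L=L^+$. We use the notation of Sections~\ref{sec:artin} and~\ref{subsec:unit} with $w=w_\C$. The set $\Sigma$ now contains two primes, so $\eta$ is a unit. Write $U:=\calo_K^\times$ and $R:=\Z[G]$.

\subsection{The regulator and the rational Stark element}

Let $u_\R\in\calo_L^\times$ be given by Theorem~\ref{thm:stark} for $(L/\Q,\Sigma)$ and the inclusion $L\subset\R$. Let $y\in\Q^\ab$ be a square root of $u_\R$. We also write $y$ for the element $\frac12\otimes u_\R$ of $\Q\otimes U$. Then
\begin{equation}\label{eq:y}
  \calr_{w_\R}(y,\chi)=-L_\Sigma'(0,\chi_\Q),\qquad
  \calr_{w_\C}(y,\chi)=-2L_\Sigma'(0,\chi_\Q).
\end{equation}
Since $\sigma_{-1}=1$, we have $L_\Sigma(0,\chi_\Q)=0$ by \eqref{eq:theta}. So \eqref{eq:factor} gives
\begin{equation}\label{eq:second}
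  \tfrac12L_S''(0,\chi)=\chi^{-1}(P)\,L_\Sigma'(0,\chi_\Q)\,D(\chi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Take $u_\C:=u^{WP}$. The formula follows from \eqref{eq:y}, \eqref{eq:second}, and Proposition~\ref{prop:u}. As $\tau$ fixes $L$, we have $\rmn_{K/L}(u)^m=\rmn_{M/L}(\eta^{1-\tau})=1$. Hence $\rmn_{K/L}(u)=\pm1$ and $\rmn_{K/L}(u_\C)=1$.
\end{proof}

The rank-$2$ regulator is
\[
  \Reg_\chi(x\wedge x'):=\calr_{w_\R}(x,\chi)\calr_{w_\C}(x',\chi)-\calr_{w_\C}(x,\chi)\calr_{w_\R}(x',\chi).
\]
By Dirichlet's unit theorem, $\calr_{w_\R}(\cdot,\chi)$ and $\calr_{w_\C}(\cdot,\chi)$ together embed the $\chi^{-1}$-eigenspace of $\C\otimes U$ in $\C^2$. So $\Reg_\chi$ is injective on the $\chi^{-1}$-eigenspace of $\bigwedge^2_{\C[G]}(\C\otimes U)$. The two expressions in the next lemma are those of \cite[Corollary~4.19]{zhang}.

\begin{lemma}\label{lem:xi}
In $\bigwedge^2_{\Q[G]}(\Q\otimes U)$, we have
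\[
  \xi:=\tfrac13\,y\wedge u=\tfrac1m\,y\wedge\rmn_{M/K}(\eta),
\]
and $\Reg_\chi(\xi)=L_\Sigma'(0,\chi_\Q)D(\chi)$ for every $\chi$.
\end{lemma}

\begin{proof}
Here $\Gal(M/K)=\{1,j\tau\}$, and restriction identifies $A$ with $G$. Since $\tau^{-1}\cdot j\tau=j\tau^{-1}$, the map $\tau^{-1}$ is a real embedding of $K$. It fixes $L$, so it induces $w_\R$. It sends $\rmn_{M/K}x$ to $|\tau^{-1}x|_\C$. Together with \eqref{eq:norm}, this gives
\begin{equation}\label{eq:places}
  \calr_{w_\R}(\rmn_{M/K}x,\chi)=\ell(\tau^2x),\qquad
  \calr_{w_\C}(\rmn_{M/K}x,\chi)=\ell(x)+\ell(\tau x).
\end{equation}
By \eqref{eq:y},
\[
  \Reg_\chi(y\wedge\rmn_{M/K}x)=L_\Sigma'(0,\chi_\Q)\bigl(2\ell(\tau^2x)-\ell(x)-\ell(\tau x)\bigr).
\]
By \eqref{eq:z}, the last factor is $3D(\chi)$ for $x=b$ and $mD(\chi)$ for $x=\eta$. Both expressions for $\xi$ thus have the stated regulators, so they are equal.
\end{proof}

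\subsection{Euler factors and congruences at \texorpdfstring{$T$}{T}}

For a finite set $T$ of primes of $k$ outside $S$, let $U_{S,T}$ be the group of $S$-units of $K$ that are congruent to $1$ at all primes above $T$. Put
\[
  U_T:=U\cap U_{S,T},\qquad \delta_T:=\prod_{v\in T}(1-\rmn v\cdot\Frob_v^{-1})\in R .
\]
Since $\mu(K)=\{\pm1\}$, the group $U_{S,T}$ is torsion-free exactly when $T$ contains a prime of odd norm. We then call $T$ \emph{admissible}.

The Rubin--Stark conjecture \cite[Conjecture~B$'$]{rubin} asks, for each admissible $T$, for an element $\xi_T$ of $\bigwedge^2_{\Q[G]}(\Q\otimes U_{S,T})$ such that:
\begin{enumerate}[(a)]
  \item $\Reg_\chi(\xi_T)=\frac12\chi^{-1}(\delta_T)L_S''(0,\chi)$ for all $\chi$;
  \item the $\chi^{-1}$-component of $\xi_T$ is zero whenever $L_S''(0,\chi)=0$;
  \item $(\phi_1\wedge\phi_2)(\xi_T)\in R$ for all $\phi_1,\phi_2\in\Hom_G(U_{S,T},R)$.
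\end{enumerate}
The maps $\phi_i$ are extended $\Q$-linearly, and $(\phi_1\wedge\phi_2)(x\wedge x')$ means $\phi_1(x)\phi_2(x')-\phi_2(x)\phi_1(x')$.

We take $\xi_T:=\delta_TP\xi$. Lemma~\ref{lem:xi} and \eqref{eq:second} give (a), and the injectivity of $\Reg_\chi$ gives (b). For (c), we will use the standard bijection
\begin{equation}\label{eq:hom}
  \Hom_\Z(X,B)\cong\Hom_G(X,B\otimes R),\qquad
  \lambda\longmapsto\Bigl(x\mapsto\sum_{\sigma\in G}\lambda(\sigma x)\sigma^{-1}\Bigr),
\end{equation}
valid for any $G$-module $X$ and any abelian group $B$. It shows in particular that $\Q[G]/R$ is an injective $R$-module.

The next lemma disposes of the denominator $2$ hidden in $y$. Its induction step follows \cite[Lemma~4.7]{zhang}.

\begin{lemma}\label{lem:T}
If $T$ is admissible, $z\in U$, and $\phi_1,\phi_2\in\Hom_G(U_T,R)$, then $\delta_T(\phi_1\wedge\phi_2)(y\wedge z)\in R$.
\end{lemma}

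\begin{proof}
We use induction on $|T|$. Write $T=T_0\sqcup\{v\}$ with $T_0$ empty or admissible. Put $\delta:=\delta_{\{v\}}$, which is invertible in $\Q[G]$. The $G$-module $(\calo_K/v\calo_K)^\times$ is induced from the cyclic multiplicative group of one residue field, so it is isomorphic to $R/\delta R\cong\delta^{-1}R/R$. Reduction modulo $v$ thus gives a $G$-map
\[
  r\colon U_{T_0}\longrightarrow\delta^{-1}R/R
\]
with kernel $U_T$. Each $\phi_i$ induces a map $U_{T_0}/U_T\to\Q[G]/R$. By injectivity, this map extends to $\delta^{-1}R/R$, where it is multiplication by some $a_i\in R$. Thus
\begin{equation}\label{eq:cong}
  \phi_i(x)\equiv a_i\,r(x)\pmod R\qquad(x\in U_{T_0}).
\end{equation}

\emph{Case 1: $T_0$ is admissible.} Then $U_{T_0}$ is free over $\Z$, so by \eqref{eq:hom} the map $r$ lifts to a $G$-map $\phi\colon U_{T_0}\to\Q[G]$. The maps $\delta\phi$ and $\nu_i:=\phi_i-a_i\phi$ send $U_{T_0}$ into $R$, and
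\[
  \delta\,\phi_1\wedge\phi_2=\delta\,\nu_1\wedge\nu_2+(a_2\nu_1-a_1\nu_2)\wedge\delta\phi .
\]
The assertion for $T$ now follows from the assertion for $T_0$.

\emph{Case 2: $T=\{v\}$ with $\rmn v$ odd.} The extension $K(y)/k$ is abelian and unramified at $v$. Since $\Gal(K(y)/K)$ changes $y$ at most by a sign, we have $y^a\in U$ whenever $a\in\Z[\Gal(K(y)/k)]$ satisfies $(-1)^a=1$.

Lift $\delta$ to this group ring using the Frobenius of $v$ in $K(y)/k$. Then $(-1)^\delta=1$, and $y^\delta\equiv1$ at all primes above $v$. So $y^\delta\in U_T$ and $\delta\phi_i(y)\in R$. Write $r(z)=e\delta^{-1}$ with $e\in R$. By \eqref{eq:cong},
\[
  \delta(\phi_1\wedge\phi_2)(y\wedge z)\equiv e\bigl(a_2\phi_1(y)-a_1\phi_2(y)\bigr)\pmod R .
\]
Taking $x=-1$ in \eqref{eq:cong} shows that $(-1)^{a_i}$ lies in $U_T$, so it equals $1$. Hence $y^{a_i}\in U$ for any lifts of the $a_i$, and \eqref{eq:cong} gives
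\[
  a_2\phi_1(y)=\phi_1(y^{a_2})\equiv r(y^{a_1a_2})\equiv\phi_2(y^{a_1})=a_1\phi_2(y)\pmod R .\qedhere
\]
\end{proof}

\subsection{Integrality of the Rubin--Stark element}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
Let $T$ be admissible and let $\phi_1,\phi_2\in\Hom_G(U_T,R)$. To prove (c), it suffices to show that $t:=\delta_T(\phi_1\wedge\phi_2)(\xi)$ lies in $R$.

\emph{Step 1. Integral multiples of $t$.} Suppose that $g\in A\cong G$ acts on $\mu(M)$ as the $n$-th power. By Lemma~\ref{lem:kummer}, $\eta^{g-n}=x^m$ for a unit $x$ of $M$. Lemma~\ref{lem:xi} gives
\[
  3\xi=y\wedge u,\qquad m\xi=y\wedge\rmn_{M/K}\eta,\qquad (g-n)\xi=y\wedge\rmn_{M/K}x .
\]
By Lemma~\ref{lem:T},
\begin{equation}\label{eq:multiples}
  3t\in R,\qquad mt\in R,\qquad (g-n)t\in R .
\end{equation}
If $3\nmid m$, we are done. Otherwise $3$ ramifies in $M$, so $3\in\Sigma$.

\emph{Step 2. Going up one layer.} Let $L'$ be the first layer of the cyclotomic $\Z_3$-extension of $L$, and put $K':=kL'$. The field $L'$ is real, abelian over $\Q$, and unramified outside $\Sigma$. So all our constructions apply to $K'$, with the same $S$, $\Sigma$, $T$, and embedding into $\C$. We mark the resulting objects with primes.

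Let $\pi\colon\Q[G']\to\Q[G]$ be the projection, and put $\rmn:=\rmn_{K'/K}$. By \eqref{eq:tau}, $\tau'$ restricts to $\tau$. By \eqref{eq:z} and \eqref{eq:places}, the character sums of $u$ at $w_\R$ and $w_\C$ are $D(\chi)$ and $-D(\chi)$. Those of $y$ are given by \eqref{eq:y}. These $L$-values are unchanged by inflation, and the character sums determine an element of $\Q\otimes U$. Hence $\rmn u'=u$ and $\rmn y'=y$ in $\Q\otimes U$.

The group $U_T$ consists of the $\Gal(K'/K)$-invariants of the lattice $U_T'$, so it is a direct summand of $U_T'$ over $\Z$. The maps $U_T\to\Z$ that correspond to $\phi_i$ under \eqref{eq:hom} therefore extend to $U_T'$. The resulting $\phi_i'\in\Hom_{G'}(U_T',R')$ satisfy $\pi\circ\phi_i'=\phi_i\circ\rmn$. Thus $t=\pi(t')$, where $t':=\delta_T'(\phi_1'\wedge\phi_2')(\xi')$.

\emph{Step 3. Conclusion.} Let $g$ generate $\Gal(K'/K)$, and view it in $A'\cong G'$. It has order $3$, so it fixes $\mu_3\subset M'$. It therefore acts on $\mu(M')$ as the $n$-th power with $n\equiv1\pmod3$. By \eqref{eq:multiples} for $K'$, both $3t'$ and $(g-1)t'$ lie in $R'$. Hence
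\[
  (1+g+g^2)t'=3t'+(g+2)(g-1)t'\in R' .
\]
The coefficients of $(1+g+g^2)t'$ are those of $\pi(t')=t$, each repeated three times. So $t\in R$.
\end{proof}

\begin{thebibliography}{BCG23}

\bibitem[BCG23]{bcg}
N.~Bergeron, P.~Charollois, and L.~E. Garc\'ia,
\emph{Elliptic units for complex cubic fields}, arXiv:2311.04110 (2023).

\bibitem[CN79]{cn}
Pi.~Cassou-Nogu\`es,
\emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques},
Invent. Math. \textbf{51} (1979), 29--59.

\bibitem[Chi83]{chinburg}
T.~Chinburg,
\emph{Stark's conjecture for $L$-functions with first-order zeroes at $s=0$},
Adv. Math. \textbf{48} (1983), 82--113.

\bibitem[Das99]{dasgupta}
S.~Dasgupta,
\emph{Stark's conjectures}, senior thesis, Harvard University, 1999.

\bibitem[DR80]{dr}
P.~Deligne and K.~A. Ribet,
\emph{Values of abelian $L$-functions at negative integers over totally real fields},
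Invent. Math. \textbf{59} (1980), 227--286.

\bibitem[Rub96]{rubin}
K.~Rubin,
\emph{A Stark conjecture ``over $\mathbf Z$'' for abelian $L$-functions with multiple zeros},
Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 33--62.

\bibitem[Sta80]{stark}
H.~M. Stark,
\emph{$L$-functions at $s=1$. IV. First derivatives at $s=0$},
Adv. Math. \textbf{35} (1980), 197--235.

\bibitem[Tat84]{tate}
J.~Tate,
\emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$},
Progress in Mathematics \textbf{47}, Birkh\"auser, Boston, 1984.

\bibitem[Zha26]{zhang}
R.~Zhang,
\emph{Stark units and cyclotomic Iwasawa theory over complex cubic fields},
arXiv:2611.33349 (2026).

\end{thebibliography}

\end{document}
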